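\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calv}{\mathcal{V}}

\begin{document}

\title[Motzkin paths and Rota--Baxter type operators]{Valley-free Motzkin paths and the classification of Rota--Baxter type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo showed that the Motzkin paths without peaks and valleys form a basis of the free nonunitary Rota--Baxter algebra. Among the varieties of nonunitary operated algebras in which the image of the operator is a subalgebra, we determine all those that have this basis. The field is arbitrary, and there is no assumption on degrees or on termination of rewriting. The answer consists of eight known types and a ninth one that exists only in characteristic two. As an application, the part of the Gao--Guo--Sit--Zheng conjecture on Rota--Baxter type operators that does not involve the unit is true exactly when the characteristic is not two. We also show that the full conjecture is false over every field.
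\end{abstract}

\maketitle

\tableofcontents

\noindent
{\bf Key words:} operated algebras, free algebras, Motzkin paths, bracketed words, Rota--Baxter type operators, Rota's classification problem.

\section{Introduction}

\subsection{Motivation}
In~\cite{Guo}, Guo identified the free operated monoid with the monoid of decorated Motzkin paths. Building on~\cite{AM,EG}, he then proved that the valley-free paths form a basis of the free Rota--Baxter algebra, and that those which are also peak-free form a basis of the free nonunitary one~\cite[Corollary~6.3]{Guo}. The same paths turned out to give bases for other operators, such as the Nijenhuis operator. Asking for all such operators is a case of Rota's problem of classifying operator identities~\cite{Ro}.

Guo, Sit and Zhang~\cite{GSZ} found fourteen families of identities of the form $P(x)P(y)=P(B(x,y))$ by a computer search. Gao, Guo, Sit and Zheng~\cite{GGSZ} proved that these are of Rota--Baxter type and that they all have the basis of valley-free paths. They conjectured that there are no other identities of Rota--Baxter type~\cite[Conjecture~2.37]{GGSZ}; see also~\cite{GGZ,QQWZ}. Bremner and Elgendy~\cite{BE} and Bremner~\cite{Br} classified identities by a different criterion, with at most three occurrences of the operator in each monomial. We know of no earlier completeness result in which the number of occurrences is unbounded.

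In this paper we turn the nonunitary basis theorem of~\cite{Guo} into a necessary and sufficient condition, valid in all degrees and over all fields. This yields one new operator, in characteristic two. We then disprove the conjecture of~\cite{GGSZ} in every characteristic.

\subsection{Definitions and examples}
An {\bf operated algebra} is an associative algebra with a linear operator $P$. For a set $X$, let $\calm(X)$ be the free operated monoid on $X$. Its elements are the bracketed words, and we call a word of the form $P(w)$ a {\bf bracket}. By~\cite[Theorem~3.4]{Guo}, these words are the $X$-decorated Motzkin paths: a letter is a level step and $P$ raises a path. The free operated semigroup $\cals(X)$ consists of the {\bf peak-free} words, which are the words $w\neq 1$ without a subword $P(1)$. A word is {\bf valley-free} if it has no subword $P(w)P(w')$. Let $\calr(X)$ be the set of valley-free words and let $\calr_0(X)=\calr(X)\cap\cals(X)$.

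\begin{defn}
Let $\calv$ be a variety of nonunitary operated algebras, that is, a class defined by a set of operated polynomial identities.
\begin{enumerate}
\item $\calv$ is {\bf closed} if $P(R)$ is a subalgebra of $R$ for every $R\in\calv$.
\item $\calv$ {\bf has the Motzkin basis} if, for every set $X$, the words in $\calr_0(X)$ form a basis of the free algebra on $X$ in $\calv$.
\end{enumerate}
\end{defn}

For $B\in\bfk\cals(\{x,y\})$, let $\calv_B$ be the variety defined by
\begin{equation}\label{eq:B}
P(x)P(y)=P(B(x,y)).
\end{equation}
The closed varieties are exactly the subvarieties of the varieties $\calv_B$.

\begin{exam}\label{ex:list}
Let $\lambda\in\bfk$ and put $x\circ y=xP(y)+P(x)y+\lambda xy$. We will consider the following expressions $B(x,y)$.
\begin{itemize}
\item[(B1)] $\lambda xy$;
\item[(B2)] $\lambda yx$;
\item[(B3)] $xP(y)$ \ (average operator);
\item[(B4)] $P(x)y$ \ (inverse average operator);
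\item[(B5)] $xP(y)+yP(x)$;
\item[(B6)] $P(x)y+P(y)x$;
\item[(B7)] $x\circ y$ \ (Rota--Baxter operator of weight $\lambda$);
\item[(B8)] $xP(y)+P(x)y-P(xy)$ \ (Nijenhuis operator);
\item[(B9)] $y\circ x+\lambda^{-1}P(x\circ y+y\circ x)$, only when $\operatorname{char}\bfk=2$ and $\lambda\neq0$.
\end{itemize}
The expressions (B1)--(B8) are the members of the list in~\cite{GGSZ} that do not involve $P(1)$. The expression (B9) appears to be new.
\end{exam}

\subsection{Outline of the paper}
In Section~\ref{sec:free} we construct the free algebras for (B1)--(B9) on valley-free paths (Theorem~\ref{thm:free}). In Section~\ref{sec:class} we prove our main result, that no other closed variety has the Motzkin basis (Theorem~\ref{thm:main}). The proof expands the associative law in powers of the outermost operator, and uses valuations to show that certain power series solutions are not polynomials. In Section~\ref{sec:conj} we decide the conjecture of~\cite{GGSZ} for identities without $P(1)$ (Corollary~\ref{co:conj}) and give an infinite dimensional space of counterexamples over any field (Theorem~\ref{thm:counter}). What is left open is stated in Remark~\ref{rk:open}.

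\medskip
\noindent
{\bf Notations:} $\bfk$ is a field, and $\bfk Y$ is the vector space with basis $Y$. For a polynomial $a\in\bfk[s]$ and an element $f$ of an operated algebra, $a[f]$ stands for $a(P)(f)$.

\section{Free algebras in terms of valley-free Motzkin paths}\label{sec:free}

The recursion below is the one used in~\cite{EG,Guo} for (B7). For (B1)--(B8) the result is due to~\cite{GGSZ}. We give a short proof that covers all nine cases.

\begin{theorem}\label{thm:free}
Let $B$ be one of {\rm (B1)--(B9)} and let $X$ be a set.
\begin{enumerate}
\item $\calr(X)$ is a basis of the free unitary operated algebra on $X$ satisfying Eq.~\eqref{eq:B}.
\item $\calv_B$ has the Motzkin basis.
\end{enumerate}
\end{theorem}

\begin{proof}
We define a bilinear product on $\bfk\calr(X)$, and write $p*q$ for $B(p,q)$ computed with this product. If $w=w_1P(p)$ and $w'=P(q)w_2$ are in $\calr(X)$, their product is $w_1P(p*q)w_2$. In all other cases it is the concatenation. The products needed for $p*q$ have fewer brackets than $ww'$, so this is a valid recursion. By construction, $P(f)P(f')=P(f*f')$ for all $f,f'\in\bfk\calr(X)$.

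We prove associativity for three words by induction on their total number of brackets. There is nothing to check unless the middle word is a bracket and there is a valley on each side of it. So it is enough to consider $P(p),P(q),P(r)$. Their associator is $P(\alpha(p,q,r))$, where
\[
\alpha(p,q,r)=(p*q)*r-p*(q*r).
\]
Choose one factor from each of $\{p,P(p)\}$, $\{q,P(q)\}$, $\{r,P(r)\}$, in any order. By induction their product is associative, unless the choice is $P(p),P(q),P(r)$. This gives $\alpha=0$ for (B1) and (B2). Expanding, we find that $(p*q)*r$ and $p*(q*r)$ are both equal to
\begin{align*}
\text{(B3)}\quad& pP(q)P(r),\\
\text{(B5)}\quad& pP(q)P(r)+qP(p)P(r)+rP(p)P(q),\\
\text{(B7)}\quad& \Sigma_2+\lambda\Sigma_1+\lambda^2pqr,\\
\text{(B8)}\quad& \Sigma_2-P(\Sigma_1)+P^2(pqr),
\end{align*}
where
\begin{align*}
\Sigma_1&=P(p)qr+pP(q)r+pqP(r),\\
\Sigma_2&=pP(q)P(r)+P(p)qP(r)+P(p)P(q)r.
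\end{align*}
For (B5) we use that $*$ is commutative, so that brackets commute. The cases (B4) and (B6) are the mirror images of (B3) and (B5).

For (B9), let $G=P+\lambda\,\mathrm{id}$ and $c=f\circ f'+f'\circ f$. In characteristic two we have $f*f'+f'*f=c$, so $P(f)P(f')+P(f')P(f)=P(c)$. Therefore
\[
G(f*f')=P(f)P(f')+\lambda f'\circ f+P(c)=P(f')P(f)+\lambda f'\circ f=G(f')G(f).
\]
It follows that
\begin{align*}
\lambda\,(p*q)*r&=G(r)\big(G(q)G(p)\big)+\big(P(p)P(q)\big)P(r),\\
\lambda\,p*(q*r)&=\big(G(r)G(q)\big)G(p)+P(p)\big(P(q)P(r)\big).
\end{align*}
By induction, $G(r),G(q),G(p)$ have the same associator as $P(r),P(q),P(p)$. Adding the two lines gives
\[
\lambda\,\alpha(p,q,r)=P\big(\alpha(r,q,p)+\alpha(p,q,r)\big).
\]
The right side is symmetric in $p$ and $r$. Hence $\alpha(r,q,p)=\alpha(p,q,r)$, and then the right side is zero. This proves associativity.

Let $R$ be a unitary operated algebra satisfying Eq.~\eqref{eq:B}, and let a map $X\to R$ be given. Evaluation of words is a linear map $\bfk\calr(X)\to R$ that commutes with $P$. It is multiplicative, by induction on the number of brackets, and it is the only possible extension since $X$ generates $\bfk\calr(X)$. This proves (a). The recursion preserves $\bfk\calr_0(X)$, so the same argument proves (b).
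\end{proof}

\section{Closed varieties with the Motzkin basis}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $\calv$ be a closed variety of nonunitary operated algebras over a field. Then $\calv$ has the Motzkin basis if and only if $\calv=\calv_B$ for one of the expressions {\rm (B1)--(B9)}.
\end{theorem}

One direction is Theorem~\ref{thm:free}. For the rest of this section, $\calv$ is a closed variety with the Motzkin basis, and $F$ is its free algebra on an infinite set $X$. We call the elements of $\calr_0(X)$ {\bf basis words}. The proof is completed in Section~\ref{ss:proof}.

\subsection{Paths with two level steps}
A {\bf ground letter} of a word is a letter outside all brackets, that is, a level step on the axis. Let $J\subseteq F$ be the span of the basis words that have a ground letter. Every other basis word is a bracket. So $P$ is injective and
\[
F=J\oplus P(F)=\bigoplus_{n\geq0}P^n(J).
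\]
We write $f_+$ for the component of $f$ in $P(F)$.

\begin{lemma}\label{lem:grade}
$F$ is graded by the number of occurrences of each letter.
\end{lemma}

\begin{proof}
Let $w$ be a peak-free word whose letters are distinct, and expand it in basis words. Substituting $0$ for a letter shows that each word in the expansion involves exactly the letters of $w$. Now substitute $z+z'$ for a letter $z$ of $w$, where $z'$ is a new letter. A basis word in which $z$ is repeated would give words containing both $z$ and $z'$, and these cannot cancel. This contradicts the additivity of $w$ in $z$. So the expansion is multilinear. An arbitrary peak-free word is obtained from such a $w$ by identifying letters, and this sends basis words to basis words.
\end{proof}

Fix letters $x,y$. Since $\calv$ is closed, there is a unique $B\in F$ with $P(x)P(y)=P(B)$, and $B$ is bilinear in $x,y$. Put $f*f'=B(f,f')$. Then $P(f*f')=P(f)P(f')$, so $*$ is associative.

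Let $M$ be the part of $F$ that is bilinear in $x,y$ and involves no other letter. It is a module over $\Lambda=\bfk[t,u,v]$, where $t$ acts as $P$, $u$ is the substitution $x\mapsto P(x)$, and $v$ is the substitution $y\mapsto P(y)$. With $e_1=xy$ and $e_2=yx$, the basis words in $M$ are
\[
t^nu^iv^je_1,\qquad t^nu^iv^je_2\qquad (ij=0).
\]
Call a polynomial in $\Lambda$ {\bf normal} if none of its monomials is divisible by $uv$. Let $\sigma$ be the exchange of $x$ and $y$, which exchanges $u,v$ and also $e_1,e_2$. Then
\[
uve_1=tB,\qquad uve_2=tB^\sigma.
\]
The module $M$ is free over $\bfk[t]$, and $M/tM$ is free on $e_1,e_2$ over $\bfk[u,v]/(uv)$. Comparing highest powers of $t$, we get:
\begin{equation}\label{eq:const}
\text{if $p\in\bfk[t]$, $m\in M$ and $0\neq pm\in J$, then $p$ is constant.}
\end{equation}
Write $B=\sum_{n\geq0}t^nB_n$ with
\[
B_n=\big(a_n(v)+b_n(u)+\lambda_n\big)e_1+\big(c_n(v)+d_n(u)+\mu_n\big)e_2,
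\]
where $a_n,b_n,c_n,d_n\in s\bfk[s]$ and $\lambda_n,\mu_n\in\bfk$. Thus $B_+=B-B_0$. We abbreviate $a_0,b_0,c_0,d_0,\lambda_0,\mu_0$ to $a,b,c,d,\lambda,\mu$.

The opposite algebras of the members of $\calv$ form another closed variety with the Motzkin basis. Passing to it will be called {\bf reversal}. It exchanges $a_n$ with $b_n$ and $c_n$ with $d_n$, and it fixes $\lambda_n$ and $\mu_n$. It also preserves the list (B1)--(B9).

\subsection{Paths with a marked level step}
Fix another letter $\xi$. Let $F'$ be the span of the basis words without $\xi$, and let $F_\xi$ be the span of those that contain $\xi$ once. Let $I$ be the span of the basis words that have a ground letter other than $\xi$. Multiplying two basis words at most replaces two adjacent brackets by a combination of brackets, so $I$ is an ideal of the underlying algebra of $F$. Put
\[
N=F_\xi\cap\bigoplus_{n\geq0}P^n(I),\qquad E=F_\xi/N.
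\]
Then $E$ has the basis $P^n(w\xi w')$, where each of $w,w'$ is either empty or a basis word in $P(F')$.

\begin{lemma}\label{lem:E}
The operator $P$ and the left and right multiplications by $F'$ descend to $E$. They preserve each subspace $P^nE$, and $J\cap F'$ acts as zero.
\end{lemma}

\begin{proof}
Clearly $P(N)\subseteq N$. Since $J\cap F'\subseteq I$, the elements of $J\cap F'$ multiply $F_\xi$ into $N$. Let $f\in J\cap F'$ and $w\in I$. Then $P^i(f)P^n(w)$ is obtained from $u^iv^ne_1$ by substituting $f,w$ for $x,y$. Each basis word in $M$ is a power of $P$ applied to a word with ground letter $x$ or $y$. Since $f$ and $w$ lie in the ideal $I$, the result lies in $\bigoplus_kP^k(I)$. The same holds for $P^n(w)P^i(f)$. Hence $N$ is stable under multiplication by $F'$.

The stability of $P^nE$ follows by induction on $n$ from $P(m)P(f)=P(m*f)$ and $P(f)P(m)=P(f*m)$, because $*$ is built from $P$ and multiplications.
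\end{proof}

For $m\in E$ and $f\in F'$, the lemma gives
\begin{align}
m*f&=\sum_nP^n\big(T_n(m,f)+b_n[m]f_++f_+d_n[m]\big),\label{eq:right}\\
f*m&=\sum_nP^n\big(T'_n(f,m)+f_+a_n[m]+c_n[m]f_+\big),\label{eq:left}
\end{align}
where
\begin{align*}
T_n(m,f)&=m\big(a_n[f]+\lambda_nf_+\big)+\big(c_n[f]+\mu_nf_+\big)m,\\
T'_n(f,m)&=\big(b_n[f]+\lambda_nf_+\big)m+m\big(d_n[f]+\mu_nf_+\big).
\end{align*}
In Eqs.~\eqref{eq:right} and~\eqref{eq:left}, the last two terms inside $P^n$ lie in $PE$.

\subsection{The lowest term of $B$}

\begin{lemma}\label{lem:low}
The following statements hold.
\begin{enumerate}
\item $ac=0$ and $bd=0$.
\item $a(u)a(v)e_1=a(t)B+\lambda B_+$ and $c(u)c(v)e_2=c(t)B+\mu B_+$.
\item $b(u)c(v)(e_1-e_2)=0$.
\item If $\lambda\neq0$, then $\mu=0$, $a=b$ and $c=d=0$. If $\mu\neq0$, then $\lambda=0$, $c=d$ and $a=b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $PE$, Eq.~\eqref{eq:right} gives
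\begin{align*}
(\xi*x)*y&\equiv\xi a[x]a[y]+c[y]\xi a[x]+c[x]\xi a[y]+c[y]c[x]\xi,\\
\xi*(x*y)&\equiv\xi\big(a[B]+\lambda B_+\big)+\big(c[B]+\mu B_+\big)\xi.
\end{align*}
The words with brackets on both sides of $\xi$ show that $ac=0$, and reversal gives $bd=0$. The remaining words give (b).

For (c), compare the words ending in $\xi$ in $(x*\xi)*y=x*(\xi*y)$ modulo $PE$. This gives $c[y]b[x]=b[x]c[y]$.

For (d), expand $(x*y)*z=x*(y*z)$ in $F$, and keep the basis words in which both $x$ and $z$ are ground letters. We get $\lambda fz+\mu zf=\lambda xf'+\mu f'x$, where
\[
f=xa[y]+c[y]x+\lambda xy+\mu yx,\qquad f'=b[y]z+zd[y]+\lambda yz+\mu zy.
\]
Comparing coefficients yields $\lambda\mu=0$, $\lambda(a-b)=\lambda c=\lambda d=0$ and $\mu(c-d)=\mu a=\mu b=0$.
\end{proof}

\begin{lemma}\label{lem:B0}
Suppose $\lambda=\mu=0$. Up to reversal, $B_0$ is one of
\[
0,\qquad ve_1,\qquad (u+v)e_1,\qquad ve_1+ue_2.
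\]
In the last case $B=B^\sigma$.
\end{lemma}

\begin{proof}
Since $uvM\subseteq tM$ and $t$ is injective, $\Theta=uv/t$ is an endomorphism of $M$, with $\Theta e_1=B$ and $\Theta e_2=B^\sigma$. On the free $\bfk[v]$-module $\overline M=M/(t,u)M$ it acts by
\[
\Theta e_1=a(v)e_1+c(v)e_2,\qquad \Theta e_2=d(v)e_1+b(v)e_2.
\]

Suppose $a\neq0$, so that $c=0$. Write $a=s^k\hat a$ with $k\geq1$ and $\hat a(0)\neq0$. Dividing Lemma~\ref{lem:low}(b) by $t^k$ gives $\hat a(u)\hat a(v)\Theta^ke_1=\hat a(t)\Theta e_1$. In $\overline M$ this reads $\hat a(v)a(v)^k=a(v)$, so $a=s$. Thus $a\in\{0,s\}$, and by reversal $b\in\{0,s\}$.

Suppose $c\neq0$, so that $a=0$. Write $c=s^k\hat c$ in the same way. Lemma~\ref{lem:low}(b) gives $\hat c(v)\Theta^ke_2=c(v)e_2$ in $\overline M$. If $b=0$, then the $e_2$-coordinate of $\Theta^ke_2$ is a multiple of $c(v)d(v)$, hence of $vc(v)$, which is impossible. So $b=s$ and $d=0$. Now Lemma~\ref{lem:low}(c) gives
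\[
v^{k-1}\hat c(v)(B-B^\sigma)=0.
\]
In $\overline M$ we have $B-B^\sigma=(c(v)-v)e_2$, so $c=s$. The displayed equation then says that $B=B^\sigma$. Here $B_0=ue_1+ve_2$, whose reversal is $ve_1+ue_2$. The case $d\neq0$ follows by reversal.
\end{proof}

\subsection{The higher terms of $B$}

\begin{lemma}\label{lem:corr}
Let $n\geq1$ and $\nu\in\bfk$. Suppose that for all $m\in E$ and $f\in F'$,
\[
m*f\equiv mP(f)+P^n\Big(m\big(a_n[f]+\nu f_+\big)+\big(c_n[f]+\mu_nf_+\big)m\Big)\pmod{P^{n+1}E}.
\]
Write $a_n=s\theta$. Then $c_n=0$, $\mu_nB_+=0$ and
\begin{equation}\label{eq:theta}
t\big(\theta(u)+\theta(v)-\theta(t)\big)B=\nu B_+.
\end{equation}
\end{lemma}

\begin{proof}
All congruences are modulo $P^{n+1}E$. By the hypothesis, $P(m)P(f)=P(m*f)\equiv P(mP(f))$. Applying this $n$ times gives $P^n(m)P(f)\equiv P^n(mP(f))$. Since $2n\geq n+1$, we obtain
\begin{align*}
(\xi*x)*y&\equiv\xi P(x)P(y)+P^n\big(\xi P(x)a_n[y]+\xi a_n[x]P(y)\big)\\
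&\qquad+P^n\big(c_n[y]\xi P(x)+c_n[x]\xi P(y)\big),\\
\xi*(x*y)&\equiv\xi P(B)+P^n\big(\xi(a_n[B]+\nu B_+)+(c_n[B]+\mu_nB_+)\xi\big).
\end{align*}
The words with brackets on both sides of $\xi$ give $c_n=0$. Those ending in $\xi$ then give $\mu_nB_+=0$. The others give $\big(ua_n(v)+a_n(u)v\big)e_1=a_n(t)B+\nu B_+$, which is Eq.~\eqref{eq:theta} because $uve_1=tB$.
\end{proof}

\begin{lemma}\label{lem:onesided}
Suppose that $B_0\in\{0,ve_1\}$ and $B_+\neq0$. Let $n\geq1$ be least with $B_n\neq0$. Then $b_n=d_n=0$ and $\lambda_n=\mu_n=0$.
\end{lemma}

\begin{proof}
Write $B_0=\varepsilon ve_1$ and work modulo $P^{n+1}E$. By Eq.~\eqref{eq:left},
\[
f*m\equiv\varepsilon f_+P(m)+P^nT'_n(f,m).
\]
Hence $P(f)P(m)\equiv\varepsilon P(f_+P(m))$. Induction on $i$, for $f\in P^i(J)\cap F'$, shows that $P(f)P(m)\equiv0$. Therefore $f*m\equiv P^nT'_n(f,m)$ for all $f\in F'$.

It follows that $x*(y*\xi)\equiv0$ and $(x*y)*\xi\equiv P^nT'_n(B,\xi)$. Thus $b_n(t)B+\lambda_nB_+=0$ and $d_n(t)B+\mu_nB_+=0$. The first equation says that $(b_n(t)+\lambda_n)B=\lambda_nB_0$. If $b_n+\lambda_n$ were a nonzero polynomial, then~\eqref{eq:const} would give $b_n=0$, and then $B=B_0$. So $b_n=0$ and $\lambda_n=0$. The second equation is treated in the same way.
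\end{proof}

The next two lemmas let us use the fact that $B$ is a finite sum.

\begin{lemma}\label{lem:planar}
Suppose that $pB\in\Lambda e_1$, where $p\in\Lambda$ is congruent to a nonzero constant modulo $t$. Then $B=he_1$ with $h$ normal.
\end{lemma}

\begin{proof}
Since $tB=uve_1$ also lies in $\Lambda e_1$, we have $B\in\Lambda e_1$. Let $M_1=\{he_1\mid h\text{ normal}\}$. Then $\Lambda e_1\subseteq M_1+\Lambda tB\subseteq M_1+t\Lambda e_1$. Iterating gives $B\in M_1+t^nM$ for all $n$, so $B\in M_1$.
\end{proof}

The annihilator of $e_1$ in $\Lambda$ meets $\bfk[t,v]$ in zero. So it is contained in a maximal ideal of $\bfk(t,v)[u]$. Let $K$ be the residue field of such an ideal, and denote the image of $u$ in $K$ again by $u$. Thus $K$ is a finite extension of $\bfk(t,v)$ in which \emph{every polynomial that annihilates $e_1$ vanishes}. By an {\bf absolute value} on $K$ we mean a nonarchimedean one that is trivial on $\bfk(t)$. If $\zeta\in K$ is transcendental over $\bfk(t)$, then $K$ is finite over $\bfk(t,\zeta)$. Hence there is an absolute value with $|\zeta|<1$.

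\begin{lemma}\label{lem:val}
Suppose that $uv=th$ in $K$, where $h\in\Lambda$ is normal and involves $v$. If an absolute value satisfies $|v|>1$, then $|p(u)|\geq1$ for every nonzero $p\in\bfk[s]$.
\end{lemma}

\begin{proof}
Suppose $|p(u)|<1$. Then $|u|\leq1$. Write $h=h_1(t,v)+h_2(t,u)$, where $h_1$ is nonzero and divisible by $v$. Then $|h_2|\leq1$ and $|uv|\leq|v|$. So $h_1$ has degree one in $v$, say $h_1=q(t)v$, and $|u-tq(t)|=|h_2|/|v|<1$. Consequently $|p(tq(t))|<1$, that is, $p(tq(t))=0$. This is impossible, since $tq(t)$ is not constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
It is enough to show that $B$ is one of (B1)--(B9). For then $\calv\subseteq\calv_B$, and both varieties have the Motzkin basis, so they have the same free algebras and are equal. By Lemma~\ref{lem:B0}, the following four cases are exhaustive up to reversal.

\medskip
\noindent
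{\bf Case 1: $\lambda\neq0$ or $\mu\neq0$.}
Put $g=a+\lambda$ if $\lambda\neq0$, and $g=c+\mu$ if $\mu\neq0$. By Lemma~\ref{lem:low}(b) and (d),
\begin{equation}\label{eq:g}
g(t)B=g(u)g(v)e_1\ \text{ if }\lambda\neq0,\qquad
g(t)B=g(u)g(v)e_2\ \text{ if }\mu\neq0.
\end{equation}

Assume that $\deg g\geq2$, and put $\gamma=tg(u)g(v)$ and $\delta=g(t)uv$. We claim that in $K$
\[
\delta=\varepsilon\gamma\quad\text{and}\quad uv=th,
\]
where $\varepsilon=\pm1$ and $h$ is normal and involves $v$.

If $\lambda\neq0$, then $\delta e_1=\gamma e_1$. Lemma~\ref{lem:planar} gives $B=he_1$ with $h\equiv a(u)+a(v)+\lambda \pmod t$, and the claim follows.

If $\mu\neq0$, then $\delta e_1=\gamma e_2$ and, applying $\sigma$, $\delta e_2=\gamma e_1$. So $(\delta^2-\gamma^2)e_1=0$, and $\delta=\varepsilon\gamma$ in $K$. Here $\gamma\neq0$, since otherwise $u=0$ and $g(u)=0$, whereas $g(0)\neq0$. Write $B=h_1e_1+h_2e_2$ with $h_1,h_2$ normal. Then
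\[
\gamma(uv-th_1)e_1=th_2\gamma e_2=th_2\delta e_1.
\]
So $uv=t(h_1+\varepsilon h_2)$ in $K$. Modulo $t$ we have $h_1+\varepsilon h_2\equiv\varepsilon(c(u)+c(v)+\mu)$, which involves $v$. This proves the claim.

Choose an absolute value with $|v|>1$. From $\delta=\varepsilon\gamma$ we get $u\neq0$ and $|g(u)|=|u|\,|v|^{1-\deg g}<|u|$. This rules out $|u|>1$. Hence $|g(u)|<1$, contradicting Lemma~\ref{lem:val}.

Therefore $g=g(0)+\kappa s$ with $\kappa\in\bfk$. If $\lambda\neq0$, then Eq.~\eqref{eq:g} becomes
\[
\big(\lambda+(\kappa-\kappa^2)t\big)B=\lambda B_0.
\]
By~\eqref{eq:const}, $\kappa\in\{0,1\}$ and $B=B_0$. This is (B1) or (B7).

If $\mu\neq0$, put $\beta=\kappa(u+v)+\mu$. Then Eq.~\eqref{eq:g} becomes
\begin{equation}\label{eq:anti}
(\mu+\kappa t)B-\kappa^2tB^\sigma=\mu\beta e_2.
\end{equation}
Adding its image under $\sigma$ gives $(\mu+(\kappa-\kappa^2)t)(B+B^\sigma)=\mu\beta(e_1+e_2)$. So $\kappa\in\{0,1\}$ by~\eqref{eq:const}. If $\kappa=0$, we get (B2). If $\kappa=1$, subtracting instead of adding gives
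\[
(\mu+2t)(B-B^\sigma)=\mu\beta(e_2-e_1).
\]
By~\eqref{eq:const}, $\operatorname{char}\bfk=2$ and $B-B^\sigma=\beta(e_1+e_2)$. Now Eq.~\eqref{eq:anti} gives $B=\beta e_2+\mu^{-1}t\beta(e_1+e_2)$. This is (B9) with parameter $\mu$.

\medskip
\noindent
{\bf Case 2: $B_0=0$.}
If $B\neq0$, then Lemma~\ref{lem:onesided} and its reversal show that the first nonzero $B_n$ is zero. So $B=0$, which is (B1) with $\lambda=0$.

\medskip
\noindent
{\bf Case 3: $B_0=ve_1$.}
Suppose that $n\geq1$ is least with $B_n\neq0$. Lemma~\ref{lem:onesided} gives $b_n=d_n=0$ and $\lambda_n=\mu_n=0$. By Eq.~\eqref{eq:right}, Lemma~\ref{lem:corr} applies with $\nu=0$. So $c_n=0$ and $(\theta(u)+\theta(v)-\theta(t))B=0$. Modulo $(t,u)$ this gives $v\theta(v)=0$. Thus $B_n=0$, a contradiction. So $B$ is (B3).

\medskip
\noindent
{\bf Case 4: $B_0=(u+v)e_1$ or $B_0=ve_1+ue_2$.}
If $B_+=0$, then $B$ is (B7) with weight zero or (B5). Assume that $B_+\neq0$. When $B_0=ve_1+ue_2$ we have $B=B^\sigma$, so the elements of $P(F)$ commute. Hence in both cases Eq.~\eqref{eq:right} gives
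\[
m*f\equiv mP(f)+P(m)f_++PT_1(m,f)\pmod{P^2E}.
\]
Also $P(m)P(f')=P(m*f')\equiv P(mP(f'))$ for all $f'\in F'$, so $P(m)f_+\equiv P(mf_+)$. Thus Lemma~\ref{lem:corr} applies with $n=1$ and $\nu=\lambda_1+1$. It gives $c_1=0$, $\mu_1=0$ and Eq.~\eqref{eq:theta}.

If $B_0=ve_1+ue_2$, then $\lambda_1=\mu_1=0$ because $B=B^\sigma$. If $B_0=(u+v)e_1$, we divide Eq.~\eqref{eq:theta} by $t$ and reduce modulo $t$ to get
\begin{equation}\label{eq:modt}
\big(u\theta(u)+v\theta(v)\big)e_1=\nu B_1.
\end{equation}
The constant term of the coefficient of $e_1$ gives $(\lambda_1+1)\lambda_1=0$. So two subcases remain.

\smallskip
\noindent
\emph{Subcase 4a: $\lambda_1=0$.}
We derive a contradiction. Eq.~\eqref{eq:theta} reads
\[
pB=B_0,\qquad p=1-t\big(\theta(u)+\theta(v)-\theta(t)\big).
\]
Here $\theta\neq0$ since $B_+\neq0$, and then $k=\deg\theta\geq1$ by~\eqref{eq:const}. We claim that in $K$
\begin{equation}\label{eq:K}
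p\,uv=t(u+v)\quad\text{and}\quad uv=th,
\end{equation}
where $h$ is normal and $h\equiv u+v\pmod t$.

If $B_0=(u+v)e_1$, this follows from Lemma~\ref{lem:planar}. If $B_0=ve_1+ue_2$, write $B=h_1e_1+h_2e_2$ with $h_1,h_2$ normal, and put $h=h_1+h_2$. Since $uve_1=uve_2$, the polynomials $v\big(p\,uv-t(u+v)\big)$ and $uv(uv-th)$ annihilate $e_1$. The first of them gives the first equation in~\eqref{eq:K}, which forces $u\neq0$. The second then gives the second equation.

In both cases $u\neq0$ in $K$. With $\eta(s)=\theta(s)+s^{-1}$, the first equation in~\eqref{eq:K} becomes
\[
\eta(u)+\eta(v)=\eta(t).
\]
Suppose that $\zeta=u/v$ is algebraic over $\bfk(t)$. Then $v$ is transcendental over $\bfk(t,\zeta)$. The constant terms in $\eta(\zeta v)+\eta(v)=\eta(t)$ give $2\theta(0)=\eta(t)$, which is false.

So we may choose an absolute value with $|u|<|v|$. We have $|\eta(u)+\eta(v)|=|\eta(t)|=1$. If $|v|\leq1$, then $|\eta(u)|=|u|^{-1}$ exceeds both $|\eta(v)|$ and $1$, which is impossible. So $|v|>1$ and $|\eta(v)|=|v|^k>1$. If $|u|\geq1$, then $|\eta(u)|\leq|u|^k<|\eta(v)|$, which is also impossible. Hence $|u|<1$, contradicting Lemma~\ref{lem:val}.

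\smallskip
\noindent
\emph{Subcase 4b: $\lambda_1=-1$ and $B_0=(u+v)e_1$.}
Eq.~\eqref{eq:modt} gives $a_1=0$. Reversal gives $b_1=d_1=0$, so $B_1=-e_1$. Suppose that $n\geq2$ is least with $B_n\neq0$. Put $D_f(m)=P(m)f_+-P(mf_+)$. By Eq.~\eqref{eq:right},
\[
m*f\equiv mP(f)+D_f(m)+P^nT_n(m,f)\pmod{P^{n+1}E}.
\]
Hence $D_{P(f)}(m)=P\big(m*f-mP(f)\big)\equiv P(D_f(m))$. Since $D_f=0$ for $f\in J\cap F'$, it follows that $D_f(m)\equiv0$ for all $f\in F'$. So Lemma~\ref{lem:corr} applies with $\nu=\lambda_n$ and $a_n=s\theta$. It gives $c_n=0$ and $\mu_n=0$. It also gives Eq.~\eqref{eq:modt}, which now reads $u\theta(u)+v\theta(v)=-\lambda_n$. Thus $a_n=0$ and $\lambda_n=0$. Reversal gives $b_n=d_n=0$, so $B_n=0$, a contradiction. Therefore $B=(u+v-t)e_1$, which is (B8).

This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Identities of Rota--Baxter type}\label{sec:conj}

We now consider unitary algebras. An expression $B\in\bfk\calm(\{x,y\})$ defines a rewriting system on $\bfk\calm(X)$ for every set $X$. One step chooses a word in the support of an element and replaces a subword $P(w)P(w')$ of it by $P(B(w,w'))$. Here $w,w'\in\calm(X)$, and $B(w,w')$ is computed in the free operated algebra.

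\begin{defn}[\cite{GGSZ}]\label{de:type}
The expression $B$, or the identity~\eqref{eq:B}, is of {\bf Rota--Baxter type} if
\begin{enumerate}
\item each of $x,y$ occurs exactly once in every monomial of $B$;
\item every monomial of $B$ is valley-free;
\item the rewriting system terminates for every $X$;
\item $B(B(w,w'),w'')-B(w,B(w',w''))$ rewrites to zero for every $X$ and all $w,w',w''\in\calm(X)$.
\end{enumerate}
\end{defn}

We use one result from~\cite[Section~3]{GGSZ}: if $B$ is of Rota--Baxter type, then its rewriting system is terminating and confluent. Consequently $\calr(X)$ is a basis of the free unitary algebra satisfying Eq.~\eqref{eq:B}; see also~\cite{GG}.

Conjecture~2.37 of~\cite{GGSZ} asserts that every $B$ of Rota--Baxter type belongs to a list of fourteen families. We need only two features of that list. Its members without $P(1)$ are (B1)--(B8), and every monomial of every member contains at most one bracket.

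For termination we use the standard method of interpretations~\cite{BN}. Suppose that words have positive integer weights, and that each rewriting step replaces a word by a combination of words of smaller weight. Then the multiset of weights of the support decreases at each step, so the system terminates.

\subsection{Identities without $P(1)$}

\begin{coro}\label{co:conj}
For $B\in\bfk\calr_0(\{x,y\})$, the following are equivalent.
\begin{enumerate}
\item $B$ is of Rota--Baxter type.
\item $\calv_B$ has the Motzkin basis.
\item $B$ is one of {\rm (B1)--(B9)}.
\end{enumerate}
In particular, the restriction of~\cite[Conjecture~2.37]{GGSZ} to expressions without $P(1)$ is true if and only if $\operatorname{char}\bfk\neq2$.
\end{coro}

\begin{proof}
(a)$\Rightarrow$(b). Rewriting preserves peak-free words and terminates, so $\calr_0(X)$ spans the free algebra in $\calv_B$. It is linearly independent there, because it is so in the free unitary algebra.

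(b)$\Rightarrow$(c). By Theorem~\ref{thm:main}, $\calv_B=\calv_{B'}$ for some $B'$ in the list. Then $P(B)=P(B')$ in the free algebra. Both sides are combinations of basis words, so $B=B'$.

(c)$\Rightarrow$(a). Define a multiplicative weight by $\omega(1)=1$, $\omega(z)=1$ for $z\in X$, and $\omega(P(w))=\omega(w)+2$. Let $p=\omega(w)$ and $q=\omega(w')$. Every word in $P(B(w,w'))$ has weight at most
\[
pq+2\max(p,q)+4<(p+2)(q+2)=\omega\big(P(w)P(w')\big).
\]
So rewriting terminates. The expression in Definition~\ref{de:type}(d) therefore rewrites to an element of $\bfk\calr(X)$. This element vanishes in the free unitary algebra, where $*$ is associative. By Theorem~\ref{thm:free}(a) it is zero.
\end{proof}

\subsection{Identities with $P(1)$}

\begin{theorem}\label{thm:counter}
Let $\bfk$ be any field and let $g\in\bfk[s]$. Then
\[
B^g(x,y)=g(P)\big(P(1)\,(xy-yx)\,P(1)\big)
\]
is of Rota--Baxter type, and distinct polynomials $g$ give distinct varieties of unitary operated algebras. For $g\neq0$, the expression $B^g$ is not among the fourteen families. Thus~\cite[Conjecture~2.37]{GGSZ} is false over every field, and the number of brackets in an identity of Rota--Baxter type is unbounded.
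\end{theorem}

\begin{proof}
We may assume that $g\neq0$. Conditions (a) and (b) of Definition~\ref{de:type} are clear. In the free operated algebra we have $B^g(1,w)=B^g(w,1)=0$. So a word containing $P(1)P(w)$ or $P(w)P(1)$ rewrites to zero in one step.

For termination, put $C=\deg g+1$. Define a multiplicative weight by giving $1$, $P(1)$ and all letters the weight $1$, and setting $\omega(P(w))=\omega(w)+C$ for $w\neq1$. Replacing a nonempty subword by a nonempty word of smaller weight lowers the weight of the whole word. We only need to consider subwords $P(w)P(w')$ with $w,w'\neq1$. Let $p=\omega(w)$ and $q=\omega(w')$. Every word in $P(B^g(w,w'))$ has weight at most
\[
pq+C^2<(p+C)(q+C)=\omega\big(P(w)P(w')\big).
\]
This proves condition (c).

Every word in $B^g(w,w')$ begins and ends with a bracket. In each monomial of $B^g(x,y)$, each variable is adjacent to a factor $P(1)$. Hence every word in $B^g(B^g(w,w'),w'')$ or in $B^g(w,B^g(w',w''))$ has a factor $P(1)$ adjacent to a bracket, and so rewrites to zero. This proves condition (d).

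Since $\calr(\{x,y\})$ is a basis of the free algebra, the variety determines $P(B^g)$, and hence $g$. Finally, every monomial of $B^g$ contains at least two brackets, and some monomial contains $\deg g+2$.
\end{proof}

The simplest of these counterexamples is
\[
P(x)P(y)=P\big(P(1)\,(xy-yx)\,P(1)\big).
\]
In its free algebra, $P(x)P(y)\neq0$ but $P(x)P(y)P(z)=0$.

\begin{remark}\label{rk:open}
Two questions are not settled here. First, we do not give a corrected list for the unitary identities that involve $P(1)$. By Theorem~\ref{thm:counter}, such a list must contain a vector space of infinite dimension. Second, Theorem~\ref{thm:main} does not cover varieties that are not closed, such as the one defined by the modified Rota--Baxter identity $P(x)P(y)=P(xP(y)+P(x)y)+\lambda xy$ studied in~\cite{GG}. We do not know whether every variety with the Motzkin basis becomes closed after extending the field and adding a scalar to $P$.
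\end{remark}

\end{document}
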